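\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\tbu}{\widetilde{\mathbf{u}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bvare}{{\boldsymbol{\varepsilon}}}
\newcommand{\obV}{\overline{\mathbf{V}}_{\boldsymbol{\xi}}}
\newcommand{\cF}{\mathcal{F}}
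\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tcW}{\widetilde{\mathcal{W}}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hdelta}{\widehat{\delta}}
\newcommand{\hrho}{\widehat{\varrho}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\distr}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\stoch}{\stackrel{\mathbb{P}}{\longrightarrow}}

\begin{document}

\title{A short proof of the limit theorem for CLS estimators of $2$-type
doubly symmetric critical Galton--Watson processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Isp\'any, K\"ormendi and Pap on the
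conditional least squares (CLS) estimators of the offspring means and of the
criticality parameter of a $2$-type doubly symmetric critical Galton--Watson
process with immigration. It rests on one averaging lemma for uniformly
integrable sequences, and it requires second moments in place of eighth moments.
\end{abstract}

\section{Introduction}

The limit theory of CLS estimators for critical single-type Galton--Watson
processes with immigration is due to Wei and Winnicki \cite{WW,WW2}.
Isp\'any, K\"ormendi and Pap \cite[Theorem 3.1]{IKP} found the limit laws for
the $2$-type doubly symmetric model, assuming finite eighth moments. Their
method, also used for unstable INAR(2) models by Barczy et al.\ \cite{BIP}, was
extended to general $2$-type mean matrices by K\"ormendi and Pap \cite{KP}, again
with eighth moments, and it is developed systematically in the thesis of
K\"ormendi \cite{Kor}. We know of no proof of the theorem by another method.
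Here we give a short proof of the whole theorem under second moment assumptions,
see Theorem~\ref{main}.

A comparison with the single-type case shows where the difficulty lies. Let
$(X_k)_{k\in\ZZ_+}$ start from $0$ and have offspring mean $1$, offspring
variance $V_\xi$ and immigration mean $m_\varepsilon>0$. By \cite{WW} (see Barczy
et al.\ \cite{BBP} for a martingale proof), the processes $n^{-1}X_\nt$ converge
in distribution to the solution of
\[
 \dd\cX_t=m_\varepsilon\,\dd t+\sqrt{V_\xi\cX_t^+}\,\dd\cW_t,\qquad \cX_0=0 .
\]
The CLS estimator of the offspring mean is then handled, as in \cite{WW2} and in
unit root theory, through the identity
\[
 X_n^2=2\sum_{k=1}^nX_{k-1}(X_k-X_{k-1})+\sum_{k=1}^n(X_k-X_{k-1})^2 .
\]
With two types, the total population size $U_k$ behaves in the same way; see
Isp\'any and Pap \cite{IP} for the multi-type functional limit theorem. But the
estimators also involve the difference $V_k$ of the two counts. This is a stable
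autoregression whose noise variance is of order $U_{k-1}$, and one has to average
$V_k$ and $V_k^2$ against the random weight $U_k$. In \cite{IKP} this is done by
martingale decompositions of products such as $U_kV_k^2$, which call for moment
estimates up to order eight. These estimates feed into three functional limit
theorems, in dimensions six, five and five.

We treat $U_k$ only as a slowly varying weight. Its increments up to time $n$ are
uniformly of smaller order than $n$, so summation by parts and the uniform
integrability of $V_k^2/k$ give all the averages at once (Lemma~\ref{average}).
No moment of order above two is computed. It remains to apply a textbook
diffusion approximation theorem once, in dimension two. The two degenerate cases
reduce to classical central limit theorems.

From \cite{IKP} we keep the coordinates $(U_k,V_k)$, the reduction to four sums,
the use of a martingale diffusion approximation, and the idea of reading off the
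average of $V_k^2$ from its one-step conditional mean. No result of that paper is
assumed, nor are the functional limit theorems mentioned above. The truncation in
Lemma~\ref{average} is the classical proof of the weak law for uniformly
integrable martingale differences, see Chow \cite{Chow}. Averaging against slowly
varying random weights is familiar in econometrics, see Hansen \cite{H92,H95}.

Section~\ref{prelim} describes the model and Section~\ref{results} states the
theorem. In Section~\ref{reduction} it is reduced to three statements, which are
proved in Sections~\ref{general} and~\ref{degenerate}. Appendix~\ref{moments}
contains the two lemmas on which the argument rests, and Appendix~\ref{steps}
states the diffusion approximation theorem.

\section{Preliminaries on $2$-type Galton--Watson processes with immigration}
\label{prelim}

Write $\ZZ_+=\{0,1,\dots\}$, $\NN=\{1,2,\dots\}$ and $\RR_+=[0,\infty)$. Let
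$\bxi_{k,j,i}$ and $\bvare_k$, where $k,j\in\NN$ and $i\in\{1,2\}$, be independent
$\ZZ_+^2$-valued random vectors. The law of the offspring vector $\bxi_{k,j,i}$
depends only on the type $i$ of the parent, and the immigration vectors $\bvare_k$
have a common law. The process $\bX_k=(X_{k,1},X_{k,2})^\top$ is defined by
\begin{equation}\label{model}
 \bX_0=\bzero,\qquad
 \bX_k=\sum_{j=1}^{X_{k-1,1}}\bxi_{k,j,1}+\sum_{j=1}^{X_{k-1,2}}\bxi_{k,j,2}
       +\bvare_k,\qquad k\in\NN,
\end{equation}
and $\cF_k:=\sigma(\bX_0,\dots,\bX_k)$. We assume throughout that
\begin{equation}\label{second}
 \EE\|\bxi_{1,1,1}\|^2+\EE\|\bxi_{1,1,2}\|^2+\EE\|\bvare_1\|^2<\infty,
 \qquad \mm_\bvare:=\EE\bvare_1\ne\bzero,
\end{equation}
and that the process is doubly symmetric, positively regular and critical:
\begin{equation}\label{critical}
 \mm_\bxi:=\begin{bmatrix}\EE\bxi_{1,1,1}&\EE\bxi_{1,1,2}\end{bmatrix}
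 =\begin{bmatrix}\alpha&\beta\\ \beta&\alpha\end{bmatrix},
 \qquad \alpha,\beta\in(0,1),\qquad \varrho:=\alpha+\beta=1 .
\end{equation}
The spectral radius $\varrho$ is the criticality parameter. The vectors
$\bone:=(1,1)^\top$ and $\tbu:=(1,-1)^\top$ are eigenvectors of the symmetric
matrix $\mm_\bxi$, with eigenvalues $\varrho$ and $\delta:=\alpha-\beta$. Here
$|\delta|<1$ and $1-\delta^2=4\alpha\beta$. Put
$\bV_{\bxi_i}:=\var(\bxi_{1,1,i})$, $\bV_\bvare:=\var(\bvare_1)$,
$\obV:=\frac12(\bV_{\bxi_1}+\bV_{\bxi_2})$, and
\[
 a:=\langle\bone,\mm_\bvare\rangle>0,\qquad b:=\langle\tbu,\mm_\bvare\rangle,
 \qquad \sigma:=\langle\obV\bone,\bone\rangle^{1/2},\qquad
 \tau:=\langle\obV\tbu,\tbu\rangle^{1/2}.
\]
The coordinates of the process along the eigenvectors are
\[
 U_k:=\langle\bone,\bX_k\rangle=X_{k,1}+X_{k,2},\qquad
 V_k:=\langle\tbu,\bX_k\rangle=X_{k,1}-X_{k,2}.
\]

All limits are taken as $n\to\infty$, unless stated otherwise. For a random
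sequence $(S_n)$ we write $S_n=o^*(n^q)$ if $n^{-q}\max_{m\le n}\|S_m\|\stoch0$,
and $S_n=O^*(n^q)$ if these normalized maxima are bounded in probability. Such
bounds can be multiplied in the usual way, and taking partial sums raises the
exponent by one. We abbreviate ``uniformly integrable'' to UI, and $\ind_G$ is
the indicator of the event $G$.

\section{Main results}
\label{results}

The immigration mean is regarded as known. The CLS estimators minimize
$\sum_{k=1}^n\|\bX_k-\mm_\bxi\bX_{k-1}-\mm_\bvare\|^2$ over
$(\alpha,\beta)\in\RR^2$, or equivalently over $(\varrho,\delta)\in\RR^2$. Since
$\bone$ and $\tbu$ are orthogonal, this sum equals
\[
 \frac12\sum_{k=1}^n(U_k-\varrho U_{k-1}-a)^2
 +\frac12\sum_{k=1}^n(V_k-\delta V_{k-1}-b)^2 .
\]
Hence the estimators are
\begin{equation}\label{CLS}
 \hrho_n=\frac{\sum_{k=1}^nU_{k-1}(U_k-a)}{\sum_{k=1}^nU_{k-1}^2},\qquad
 \hdelta_n=\frac{\sum_{k=1}^nV_{k-1}(V_k-b)}{\sum_{k=1}^nV_{k-1}^2},\qquad
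 \begin{bmatrix}\halpha_n\\ \hbeta_n\end{bmatrix}
 =\frac{\hrho_n}{2}\bone+\frac{\hdelta_n}{2}\tbu .
\end{equation}
Each exists uniquely when the denominators involved are positive. Otherwise it
may be given an arbitrary value.

Let $\cW$ and $\tcW$ be independent standard Wiener processes, and let $\cY$ solve
the stochastic differential equation (SDE)
\begin{equation}\label{Y}
 \dd\cY_t=a\,\dd t+\sigma\sqrt{\cY_t^+}\,\dd\cW_t,\qquad t\in\RR_+,\qquad\cY_0=0 .
\end{equation}
This SDE has a pathwise unique strong solution for every initial value, and the
solution is nonnegative if the initial value is; see Ikeda and Watanabe
\cite[Chapter IV, Example 8.2]{IW}.

\begin{Thm}\label{main}
Assume \eqref{second} and \eqref{critical}. Then $\hrho_n$ exists uniquely with
probability tending to $1$, and
\begin{equation}\label{rho}
 n(\hrho_n-1)\distr\frac{\int_0^1\cY_t\,\dd(\cY_t-at)}{\int_0^1\cY_t^2\,\dd t}.
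\end{equation}
If $\langle\obV\bone,\bone\rangle=0$, then
\begin{equation}\label{rho0}
 n^{3/2}(\hrho_n-1)\distr
 \cN\biggl(0,\frac{3\langle\bV_\bvare\bone,\bone\rangle}
                  {\langle\bone,\mm_\bvare\rangle^2}\biggr).
\end{equation}
If $\langle\obV\tbu,\tbu\rangle>0$, then
\begin{equation}\label{ab}
 n^{1/2}\begin{bmatrix}\halpha_n-\alpha\\ \hbeta_n-\beta\end{bmatrix}\distr
 \sqrt{\alpha\beta}\,\frac{\int_0^1\cY_t\,\dd\tcW_t}{\int_0^1\cY_t\,\dd t}
 \begin{bmatrix}1\\-1\end{bmatrix}.
\end{equation}
If $\langle\obV\tbu,\tbu\rangle=0$ and $\EE(\langle\tbu,\bvare_1\rangle^2)>0$, then
\begin{equation}\label{ab0}
 n^{1/2}\begin{bmatrix}\halpha_n-\alpha\\ \hbeta_n-\beta\end{bmatrix}\distr
 \cN\biggl(0,\frac{\langle\bV_\bvare\tbu,\tbu\rangle}
                  {4\EE(\langle\tbu,\bvare_1\rangle^2)}\biggr)
 \begin{bmatrix}1\\-1\end{bmatrix}.
\end{equation}
In the last two cases $(\halpha_n,\hbeta_n)$ exists uniquely with probability
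tending to $1$.
\end{Thm}

\begin{Rem}
These are the four conclusions of \cite[Theorem 3.1]{IKP}. Whether the eighth
moment condition can be weakened is discussed in \cite[Remark 3.7]{IKP} and, for
general $2$-type processes, in \cite[Section 3]{KP}. For the doubly symmetric
model, Theorem~\ref{main} shows that it is enough for the variances in the
statement to be finite.
\end{Rem}

\begin{Rem}\label{positive}
Both $\int_0^1\cY_t\,\dd t$ and $\int_0^1\cY_t^2\,\dd t$ are almost surely
positive. Indeed, if one of them is zero, then $\cY$ vanishes on $[0,1]$. On this
event the martingale part in \eqref{Y} vanishes on $[0,1]$ almost surely, which
forces $\cY_1=a>0$.
\end{Rem}

\section{Proof of the main results}
\label{reduction}

Consider the martingale differences $\bM_k:=\bX_k-\mm_\bxi\bX_{k-1}-\mm_\bvare$
and their coordinates $\mu_k:=\langle\bone,\bM_k\rangle$ and
$\nu_k:=\langle\tbu,\bM_k\rangle$. Then
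\begin{equation}\label{rec}
 \Delta U_k:=U_k-U_{k-1}=a+\mu_k,\qquad V_k=\delta V_{k-1}+b+\nu_k,
\end{equation}
and \eqref{CLS} becomes
\begin{equation}\label{errors}
 \hrho_n-1=\frac{\sum_{k=1}^nU_{k-1}\mu_k}{\sum_{k=1}^nU_{k-1}^2},\qquad
 \hdelta_n-\delta=\frac{\sum_{k=1}^nV_{k-1}\nu_k}{\sum_{k=1}^nV_{k-1}^2}.
\end{equation}
By \eqref{model}, the conditional covariance matrix of $\bM_k$ given $\cF_{k-1}$ is
\[
 X_{k-1,1}\bV_{\bxi_1}+X_{k-1,2}\bV_{\bxi_2}+\bV_\bvare
 =U_{k-1}\obV+\tfrac12V_{k-1}(\bV_{\bxi_1}-\bV_{\bxi_2})+\bV_\bvare .
\]
Thus, with $\kappa:=\langle\obV\bone,\tbu\rangle$ and a constant $C$,
\begin{equation}\label{cov}
 \EE\biggl(\begin{bmatrix}\mu_k^2&\mu_k\nu_k\\ \mu_k\nu_k&\nu_k^2\end{bmatrix}
 \,\bigg|\,\cF_{k-1}\biggr)
 =U_{k-1}\begin{bmatrix}\sigma^2&\kappa\\ \kappa&\tau^2\end{bmatrix}+\bR_k,
 \qquad \|\bR_k\|\le C(1+|V_{k-1}|).
\end{equation}
Put $c:=\tau^2/(1-\delta^2)$. The next three statements describe the sums in
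\eqref{errors}.

\begin{Thm}\label{joint}
We have
\[
 \sum_{k=1}^n\begin{bmatrix}
  n^{-3}U_{k-1}^2\\[2pt] n^{-2}V_{k-1}^2\\[2pt] n^{-2}U_{k-1}\mu_k\\[2pt]
  n^{-3/2}V_{k-1}\nu_k\end{bmatrix}
 \distr\begin{bmatrix}
  \int_0^1\cY_t^2\,\dd t\\[2pt] c\int_0^1\cY_t\,\dd t\\[2pt]
  \int_0^1\cY_t\,\dd(\cY_t-at)\\[2pt]
  \tau\sqrt c\int_0^1\cY_t\,\dd\tcW_t\end{bmatrix}.
\]
\end{Thm}

\begin{Thm}\label{sigma0}
If $\sigma=0$, then
\[
 n^{-3}\sum_{k=1}^nU_{k-1}^2\stoch\frac{a^2}3,\qquad
 n^{-3/2}\sum_{k=1}^nU_{k-1}\mu_k\distr
 \cN\Bigl(0,\frac{a^2}3\langle\bV_\bvare\bone,\bone\rangle\Bigr).
\]
\end{Thm}

\begin{Thm}\label{tau0}
If $\tau=0$, then, with $v:=\EE(\langle\tbu,\bvare_1\rangle^2)$,
\[
 n^{-1}\sum_{k=1}^nV_{k-1}^2\stoch v,\qquad
 n^{-1/2}\sum_{k=1}^nV_{k-1}\nu_k\distr
 \cN\bigl(0,v\langle\bV_\bvare\tbu,\tbu\rangle\bigr).
\]
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{main}]
In each case of the theorem, the relevant normalized denominators in
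\eqref{errors} have almost surely positive limits, by the three statements above
and Remark~\ref{positive}. This gives the existence claims and allows us to take
ratios. Theorem~\ref{joint} yields \eqref{rho}, and Theorem~\ref{sigma0} yields
\eqref{rho0}. By \eqref{CLS} and \eqref{rho},
\[
 n^{1/2}\begin{bmatrix}\halpha_n-\alpha\\ \hbeta_n-\beta\end{bmatrix}
 -\tfrac12n^{1/2}(\hdelta_n-\delta)\tbu=\tfrac12n^{1/2}(\hrho_n-1)\bone\stoch\bzero .
\]
So \eqref{ab} follows from Theorem~\ref{joint}, because
$\tau\sqrt c/c=2\sqrt{\alpha\beta}$ when $\tau>0$, and \eqref{ab0} follows from
Theorem~\ref{tau0}.
\end{proof}

\section{Proof of Theorem~\ref{joint}}
\label{general}

By Lemma~\ref{UI}, we have $U_n=O^*(n)$, and Lemma~\ref{average} applies to
$\zeta_k=V_k^2$ and $\zeta_k=(\Delta U_k)^2$ with $p=1$, and to $\zeta_k=V_k$ with
$p=1/2$. Part (i) of that lemma and \eqref{cov} give
\begin{equation}\label{orders}
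 V_n=o^*(n),\qquad \bR_n=o^*(n),\qquad
 \sum_{k=1}^n|V_{k-1}|^i=O^*(n^{1+i/2}),\quad i=0,1,2 .
\end{equation}
By \eqref{rec}, \eqref{cov} and \eqref{orders}, there are remainders
$r_n,r_n'=o^*(n)$ such that
\begin{align*}
 V_{k-1}^2-\EE(V_k^2\mid\cF_{k-1})&=(1-\delta^2)(V_{k-1}^2-cU_{k-1})+r_k,\\
 V_{k-1}-\EE(V_k\mid\cF_{k-1})&=(1-\delta)V_{k-1}-b,\\
 \EE((\Delta U_k)^2\mid\cF_{k-1})&=\sigma^2U_{k-1}+r_k' .
\end{align*}
Part (ii) of Lemma~\ref{average} turns these three lines into
\begin{align}
 \sum_{k=1}^nU_{k-1}^j(V_{k-1}^2-cU_{k-1})&=o^*(n^{j+2}),\qquad j=0,1,\label{avV2}\\
 \sum_{k=1}^nU_{k-1}V_{k-1}&=o^*(n^{5/2}),\label{avV}\\
 \sum_{k=1}^n\bigl((\Delta U_k)^2-\sigma^2U_{k-1}\bigr)&=o^*(n^2).\label{avU}
\end{align}

Only two processes need to be followed.

\begin{Thm}\label{functional}
In the Skorokhod space of c\`adl\`ag functions from $\RR_+$ to $\RR^2$, the processes
\[
 \cZ^{(n)}_t:=\biggl(n^{-1}U_\nt,\ n^{-3/2}\sum_{k=1}^\nt V_{k-1}\nu_k\biggr)^\top
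 \quad\text{converge in distribution to}\quad
 \cZ_t:=\biggl(\cY_t,\ \tau\sqrt c\int_0^t\cY_s\,\dd\tcW_s\biggr)^\top .
\]
\end{Thm}

This implies Theorem~\ref{joint}. Indeed, $\cZ$ has continuous paths, and
$n^{-1-i}\sum_{k=1}^nU_{k-1}^i=\int_0^1(n^{-1}U_\nt)^i\,\dd t$. By the continuous
mapping theorem,
\[
 \biggl(\cZ_1^{(n)},\ n^{-2}\sum_{k=1}^nU_{k-1},\ n^{-3}\sum_{k=1}^nU_{k-1}^2\biggr)
 \distr\biggl(\cZ_1,\ \int_0^1\cY_t\,\dd t,\ \int_0^1\cY_t^2\,\dd t\biggr).
\]
This takes care of the first and fourth sums in Theorem~\ref{joint}, and
\eqref{avV2} with $j=0$ takes care of the second. For the third, \eqref{rec} and
\eqref{avU} give
\[
 2\sum_{k=1}^nU_{k-1}\mu_k=U_n^2-2a\sum_{k=1}^nU_{k-1}-\sum_{k=1}^n(\Delta U_k)^2
 =U_n^2-(2a+\sigma^2)\sum_{k=1}^nU_{k-1}+o^*(n^2),
\]
while It\^o's formula gives
$2\int_0^1\cY_t\,\dd(\cY_t-at)=\cY_1^2-(2a+\sigma^2)\int_0^1\cY_t\,\dd t$.
Hence all four sums converge jointly, with the stated limits.

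\begin{proof}[Proof of Theorem~\ref{functional}]
We apply Theorem~\ref{EK} with
\[
 \bd:=\begin{bmatrix}a\\0\end{bmatrix},\qquad
 \gamma(y,z):=\begin{bmatrix}\sigma\sqrt{y^+}&0\\0&\tau\sqrt c\,y\end{bmatrix},\qquad
 \bZ_k^{(n)}:=\begin{bmatrix}n^{-1}\mu_k\\ n^{-3/2}V_{k-1}\nu_k\end{bmatrix}.
\]
The limiting SDE has a pathwise unique strong solution from every initial value,
since its first equation is that of \eqref{Y} and its second coordinate is an
explicit integral of the first. Started from $\bzero$, the solution is $\cZ$.

Write $R_{k,il}$ for the entries of $\bR_k$. By \eqref{cov}, the entries $(1,1)$,
$(1,2)$ and $(2,2)$ of the symmetric matrix in condition (i) are
\begin{gather*}
 n^{-2}\sum_{k=1}^mR_{k,11},\qquad
 n^{-5/2}\sum_{k=1}^m\bigl(\kappa U_{k-1}V_{k-1}+V_{k-1}R_{k,12}\bigr),\\
 n^{-3}\sum_{k=1}^m\bigl(\tau^2U_{k-1}(V_{k-1}^2-cU_{k-1})+V_{k-1}^2R_{k,22}\bigr).
\end{gather*}
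They tend to $0$ in probability, uniformly in $m\le nT$. For the terms without
$\bR_k$ this is \eqref{avV} and \eqref{avV2}. For the other terms it follows from
\eqref{orders}, which gives
$\sum_{k=1}^n|V_{k-1}|^i\|\bR_k\|=o^*(n^{2+i/2})$ for $i=0,1,2$.

For condition (ii), let $k\le nT$ and $B_k:=\|\bM_k\|^2/(1+U_{k-1})$. On the event
$G^{(n)}_{k,r}$ we have $1+U_{k-1}\le(r+1)n$, so
\[
 n\|\bZ_k^{(n)}\|^2\le\frac{2\|\bM_k\|^2}{n}\Bigl(1+\frac{V_{k-1}^2}{n}\Bigr)
 \le2(r+1)\Bigl(1+\frac{TV_{k-1}^2}{k}\Bigr)B_k=:\Lambda_k .
\]
The sequence $(\Lambda_k)$ does not depend on $n$, and it is UI by parts (ii) and
(iii) of Lemma~\ref{UI}. This gives the required square integrability, and the sum
in condition (ii) is at most
$T\sup_k\EE(\Lambda_k\ind_{\{\Lambda_k>n\theta^2\}})$, which tends to $0$.
\end{proof}

\section{Proofs of Theorems~\ref{sigma0} and~\ref{tau0}}
\label{degenerate}

\begin{proof}[Proof of Theorem~\ref{sigma0}]
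If $\sigma=0$, each $\langle\bone,\bxi_{k,j,i}\rangle$ has variance $0$ and so
equals its mean $1$ almost surely. Hence $\Delta U_k=\langle\bone,\bvare_k\rangle$,
and the $\mu_k$ are i.i.d.\ with mean $0$ and variance
$s^2:=\langle\bV_\bvare\bone,\bone\rangle$. By the strong law, $U_k/k\to a$ almost
surely as $k\to\infty$, which gives the first limit. Next,
\[
 \sum_{k=1}^nU_{k-1}\mu_k=a\sum_{k=1}^n(k-1)\mu_k
 +\sum_{k=1}^n\bigl(U_{k-1}-a(k-1)\bigr)\mu_k .
\]
The last sum has second moment $s^4\sum_{k=1}^n(k-1)=o(n^3)$. The weights
$n^{-3/2}(k-1)$ are at most $n^{-1/2}$ and the sum of their squares tends to $1/3$.
So $n^{-3/2}\sum_{k=1}^n(k-1)\mu_k\distr\cN(0,s^2/3)$ by the Lindeberg--Feller
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tau0}]
If $\tau=0$, then $\langle\tbu,\bxi_{k,j,1}\rangle=\delta$ and
$\langle\tbu,\bxi_{k,j,2}\rangle=-\delta$ almost surely. These variables are
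integers and $|\delta|<1$, so $\delta=0$. Hence the
$V_k=\langle\tbu,\bvare_k\rangle$, $k\in\NN$, are i.i.d., and $\nu_k=V_k-b$. The
first limit is the law of large numbers. The sequence $(V_{k-1}\nu_k)_{k\ge2}$ is a
stationary ergodic martingale difference sequence with variance
$v\langle\bV_\bvare\tbu,\tbu\rangle<\infty$. By Billingsley \cite{B61}, the $n$th
partial sum of such a sequence, divided by $n^{1/2}$, converges in distribution to
the centered normal law with the same variance.
\end{proof}

\appendix

\section{Estimates of moments and an averaging lemma}
\label{moments}

\begin{Lem}\label{UI}
Let $B_k:=\|\bM_k\|^2/(1+U_{k-1})$, $k\in\NN$.
\begin{enumerate}
\item[\textup{(i)}] $\EE\max_{k\le n}U_k^2=O(n^2)$.
\item[\textup{(ii)}] If $(A_k)$ is UI and each $A_k$ is nonnegative and
 $\cF_{k-1}$-measurable, then $(A_kB_k)$ is UI.
\item[\textup{(iii)}] The sequences $((\Delta U_k)^2/k)$ and $(V_k^2/k)$ are UI.
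\end{enumerate}
\end{Lem}

\begin{proof}
Let $\bS_i(x):=\sum_{j=1}^x(\bxi_{1,j,i}-\EE\bxi_{1,j,i})$. As $x\to\infty$, the
variables $\|\bS_i(x)\|^2/x$ converge in distribution by the central limit theorem.
They and their limit all have mean $\operatorname{tr}\bV_{\bxi_i}$. Nonnegative
variables that converge in distribution together with their finite means are UI
\cite[Theorem 3.6]{B99}. Given $\cF_{k-1}$, with $\bX_{k-1}=(x_1,x_2)^\top$, the
variable $B_k$ has the law of
\[
 \frac{\|\bS_1(x_1)+\bS_2(x_2)+\bvare_1-\mm_\bvare\|^2}{1+x_1+x_2}
 \le3\biggl(\frac{\|\bS_1(x_1)\|^2}{1+x_1}+\frac{\|\bS_2(x_2)\|^2}{1+x_2}
 +\|\bvare_1-\mm_\bvare\|^2\biggr),
\]
and the right side is UI over $(x_1,x_2)\in\ZZ_+^2$. So there is a finite
deterministic function $h$, with $h(L)\to0$ as $L\to\infty$, such that
\[
 \EE(B_k\ind_{\{B_k>L\}}\mid\cF_{k-1})\le h(L),\qquad k\in\NN,\quad L\ge0 .
\]

(i) Since $\EE U_k=ak$, we have $\EE\mu_k^2\le2h(0)(1+ak)$. Apply Doob's $L^2$
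inequality to the martingale $U_k-ak=\sum_{i=1}^k\mu_i$.

(ii) If $A_kB_k>L^2$, then $A_k>L$ or $B_k>L$. Conditioning on $\cF_{k-1}$ gives
\[
 \EE(A_kB_k\ind_{\{A_kB_k>L^2\}})\le h(0)\,\EE(A_k\ind_{\{A_k>L\}})+h(L)\,\EE A_k,
\]
which tends to $0$ as $L\to\infty$, uniformly in $k$.

(iii) The sequence $A_k:=(1+U_{k-1})/k$ is bounded in $L^2$ by (i), hence UI. By
(ii), $(\|\bM_k\|^2/k)$ is UI, and therefore so are $((a+\mu_k)^2/k)$ and
$((b+\nu_k)^2/k)$. The first of these is $((\Delta U_k)^2/k)$. By \eqref{rec},
$V_k=\sum_{i=1}^k\delta^{k-i}(b+\nu_i)$, so the Cauchy--Schwarz inequality gives
\[
 \frac{V_k^2}{k}\le\frac1{1-|\delta|}\sum_{i=1}^k|\delta|^{k-i}\,\frac{(b+\nu_i)^2}{i}.
\]
The coefficients on the right add up to at most $(1-|\delta|)^{-2}$. Linear
combinations of a UI family with nonnegative coefficients of bounded sum again
form a UI family.
\end{proof}

\begin{Lem}\label{average}
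Let $p\ge0$, and let $(\zeta_k)_{k\in\ZZ_+}$ be adapted to $(\cF_k)$, with
$\zeta_0=0$ and with $(k^{-p}\zeta_k)_{k\in\NN}$ UI. Then
\begin{enumerate}
\item[\textup{(i)}] $\zeta_n=o^*(n^{p+1})$ and
 $\sum_{k=1}^n|\zeta_k|=O^*(n^{p+1})$;
\item[\textup{(ii)}] for $j\in\{0,1\}$, with the convention $U_k^0:=1$, both
 \[
  \sum_{k=1}^nU_{k-1}^j\bigl(\zeta_k-\EE(\zeta_k\mid\cF_{k-1})\bigr)
  \quad\text{and}\quad
  \sum_{k=1}^nU_{k-1}^j\bigl(\zeta_{k-1}-\EE(\zeta_k\mid\cF_{k-1})\bigr)
 \]
 are $o^*(n^{p+j+1})$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $L>0$ put $\zeta_k':=\zeta_k\ind_{\{|\zeta_k|\le Lk^p\}}$ and
$\zeta_k'':=\zeta_k-\zeta_k'$. By assumption, $\EE|\zeta_k''|\le g(L)k^p$ with a
finite function $g$ such that $g(L)\to0$ as $L\to\infty$.

(i) We have $\EE\max_{k\le n}|\zeta_k|\le Ln^p+g(L)n^{p+1}$ for every $L$, which
gives the first claim. The second follows from
$\EE\sum_{k=1}^n|\zeta_k|\le(L+g(L))n^{p+1}$.

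(ii) Split the first sum according to $\zeta_k=\zeta_k'+\zeta_k''$. The part coming
from $\zeta'$ is a martingale with second moment at most
$L^2n^{2p}\sum_{k=1}^n\EE U_{k-1}^{2j}=O(n^{2p+2j+1})$, by Lemma~\ref{UI}(i). For
fixed $L$ it is therefore $o^*(n^{p+j+1})$, by Doob's inequality. Up to time $n$,
the part coming from $\zeta''$ is bounded in absolute value by
\[
 D_n:=\max_{k\le n}U_k^j\cdot
 \sum_{k=1}^n\bigl(|\zeta_k''|+\EE(|\zeta_k''|\mid\cF_{k-1})\bigr).
\]
By Markov's inequality, for all $K,\theta>0$,
\[
 \PP(D_n>\theta n^{p+j+1})
 \le\PP\Bigl(\max_{k\le n}U_k^j>Kn^j\Bigr)+\frac{2Kg(L)}{\theta}.
\]
Since $U_n=O^*(n)$, the right side is made small uniformly in $n$ by choosing first
$K$ and then $L$. This proves the claim for the first sum.

The two sums differ by $\sum_{k=1}^nU_{k-1}^j(\zeta_k-\zeta_{k-1})$. For $j=0$ this
equals $\zeta_n=o^*(n^{p+1})$. For $j=1$, summation by parts gives
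\[
 \biggl|\sum_{k=1}^nU_{k-1}(\zeta_k-\zeta_{k-1})\biggr|
 =\biggl|U_n\zeta_n-\sum_{k=1}^n\zeta_k\,\Delta U_k\biggr|
 \le U_n|\zeta_n|+\max_{k\le n}|\Delta U_k|\sum_{k=1}^n|\zeta_k| .
\]
By Lemma~\ref{UI}(iii), part (i) applies to $(\Delta U_k)^2$ with exponent $1$, so
$\Delta U_n=o^*(n)$. The right side is thus
$O^*(n)\,o^*(n^{p+1})+o^*(n)\,O^*(n^{p+1})=o^*(n^{p+2})$.
\end{proof}

\section{Diffusion approximation of random step processes}
\label{steps}

We use the following discrete-time case of Ethier and Kurtz
\cite[Chapter 7, Theorem 4.1]{EK}.

\begin{Thm}\label{EK}
Let $\bd\in\RR^q$ and let $\gamma\colon\RR^q\to\RR^{q\times q}$ be continuous.
Suppose that the SDE $\dd\cZ_t=\bd\,\dd t+\gamma(\cZ_t)\,\dd\mathbf{W}_t$, driven by
a $q$-dimensional standard Wiener process, has for every initial law a solution on
$\RR_+$ that is unique in law. Let $\cZ$ be the solution started from $\bzero$. For
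each $n\in\NN$ let $(\bZ_k^{(n)})_{k\in\NN}$ be martingale differences with respect
to $(\cF_k)$, and put
\[
 \cZ_t^{(n)}:=\sum_{k=1}^\nt\bigl(n^{-1}\bd+\bZ_k^{(n)}\bigr),\qquad
 G_{k,r}^{(n)}:=\bigl\{\|\cZ^{(n)}_{(k-1)/n}\|\le r\bigr\}.
\]
Suppose that each $\bZ_k^{(n)}$ is square integrable on each $G_{k,r}^{(n)}$, and
that for all $T,r,\theta>0$,
\begin{enumerate}
\item[\textup{(i)}] $\displaystyle\max_{m\le nT}\biggl\|\sum_{k=1}^m
 \Bigl[\EE\bigl(\bZ_k^{(n)}(\bZ_k^{(n)})^\top\mid\cF_{k-1}\bigr)
 -n^{-1}(\gamma\gamma^\top)\bigl(\cZ^{(n)}_{(k-1)/n}\bigr)\Bigr]\biggr\|\stoch0$,
\item[\textup{(ii)}] $\displaystyle\sum_{k\le nT}\EE\Bigl(\|\bZ_k^{(n)}\|^2\,
 \ind_{G_{k,r}^{(n)}\cap\{\|\bZ_k^{(n)}\|>\theta\}}\Bigr)\to0$.
\end{enumerate}
Then $\cZ^{(n)}\distr\cZ$ in the Skorokhod space.
\end{Thm}

To match this with the statement in \cite{EK}, put
\[
 \mathcal{B}^{(n)}_t:=\frac{\nt}{n}\bd,\qquad
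 \mathcal{A}^{(n)}_t:=\sum_{k=1}^\nt
 \EE\bigl(\bZ_k^{(n)}(\bZ_k^{(n)})^\top\mid\cF_{k-1}\bigr),\qquad
 \mathcal{M}^{(n)}:=\cZ^{(n)}-\mathcal{B}^{(n)}.
\]
The assumption on the SDE says that the associated martingale problem is well
posed. The processes $\mathcal{M}^{(n)}$ and
$\mathcal{M}^{(n)}(\mathcal{M}^{(n)})^\top-\mathcal{A}^{(n)}$ are local martingales,
localized by the exit times of $\cZ^{(n)}$ from balls. The remaining hypotheses in
\cite{EK} concern times up to the minimum of $T$ and the exit time from the ball of
radius $r$, and there are two of them.

First, $\mathcal{B}^{(n)}_t-t\bd$ and
$\mathcal{A}^{(n)}_t-\int_0^t(\gamma\gamma^\top)(\cZ^{(n)}_s)\,\dd s$ must tend to
zero uniformly in probability. This follows from (i), since at such times the
integral differs from the corresponding sum in (i) by $O(1/n)$. Second, the largest
jumps of $\cZ^{(n)}$ and $\mathcal{B}^{(n)}$ must tend to zero in $L^2$, and the
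largest jump of $\mathcal{A}^{(n)}$ must tend to zero in $L^1$. This follows from
(ii), since both
\[
 \EE\max_{k\le nT}\|\bZ_k^{(n)}\|^2\,\ind_{G^{(n)}_{k,r}}\qquad\text{and}\qquad
 \EE\max_{k\le nT}\EE\bigl(\|\bZ_k^{(n)}\|^2\mid\cF_{k-1}\bigr)\ind_{G^{(n)}_{k,r}}
\]
are at most $\theta^2$ plus the sum in (ii).

\end{document}
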